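\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Pm}{(\mathrm{P}_m)}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ff}{\widetilde{\varphi}}
\newcommand{\Kalg}{K^{\mathrm{alg}}}

\title{Norms of polynomials and Fontaine's property $\Pm$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yoshida's theorem that Fontaine's property $\Pm$
determines the upper ramification filtration of a complete discrete
valuation field with perfect residue field. The proof compares the Gauss
valuations of two polynomials which $\Pm$ forces to be norms.
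\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, complete for a normalized discrete valuation $v$, whose
residue field $k$ is perfect of characteristic $p>0$. Write $\bar{K}$ for its
separable closure and $G_K$ for $\Gal(\bar{K}/K)$. An algebraic extension $E$
of $K$ has a valuation ring $\cO_E$, with ideals
$\fa_{E/K}^m:=\{x\in\cO_E \mid v(x)\geq m\}$ indexed by $m\in\mathbb{R}$.
Fontaine \cite{Fon85} introduced the following condition on a finite Galois
extension $L/K$:
\begin{quote}
\begin{itemize}
\item[$\Pm$] \emph{The field $L$ embeds over $K$ into every algebraic
extension $E$ of $K$ that admits an $\cO_K$-algebra homomorphism
$\cO_L\to\cO_E/\fa_{E/K}^m$.}
\end{itemize}
\end{quote}
Let $m_{L/K}$ be the infimum of the real numbers $m$ for which $L/K$
satisfies $\Pm$. The finite Galois extensions with $m_{L/K}<m$ generate a
subfield $\bar{K}_{<m}$ of $\bar{K}$, and those with $m_{L/K}\leq m$ generate
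a subfield $\bar{K}_{\leqslant m}$. The corresponding subgroups of $G_K$ are
written $G_K^{\geqslant m}$ and $G_K^{>m}$.

These are to be compared with the upper ramification groups $G_K^{(m)}$. We
use Fontaine's numbering, so $G_K^{(m)}$ is the group $G_K^{m-1}$ of
\cite{Serre} for $m\geq 0$, and is $G_K$ for $m<0$. Let $G_K^{(m+)}$ be the
closure of $\bigcup_{m'>m}G_K^{(m')}$, and let $\bar{K}_{(m)}$ and
$\bar{K}_{(m+)}$ be the fields fixed by $G_K^{(m)}$ and $G_K^{(m+)}$. The
purpose of this paper is to simplify the proof of the following theorem of
Yoshida:

\begin{theorem}[\cite{Yos10}, Thm.\ 1.1]\label{Main}
The equalities $\bar{K}_{<m}=\bar{K}_{(m)}$ and
$\bar{K}_{\leqslant m}=\bar{K}_{(m+)}$ hold for every $m\in\mathbb{R}$.
Equivalently,
\[ G_K^{\geqslant m}=G_K^{(m)},\qquad G_K^{>m}=G_K^{(m+)}. \]
\end{theorem}

The substance of the theorem is that $m_{L/K}$ equals the largest upper
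ramification break $u_{L/K}$. Fontaine showed that
$u_{L/K}-1/e\leq m_{L/K}\leq u_{L/K}$, where $e$ is the ramification index of
$L/K$ (\cite{Fon85}, Prop.\ 1.5). His upper bound comes from Krasner's lemma.
For the lower bound in the wild case, one perturbs an Eisenstein polynomial
and computes from the Herbrand function that a root moves by a distance which
does not occur in $L$ (see also \cite{Yos11}, Lem.\ 4.2). Yoshida removed the
error $1/e$ by a second argument (\cite{Yos10}, Prop.\ 3.3; it also appears in
\cite{Hat09}, Prop.\ 5.6). He reduces to a totally and wildly ramified
extension, takes a tame Galois extension $K'/K$ of large ramification index,
and combines Fontaine's lower bound for $LK'/K$ with the upper bound for
$K'/K$. Later, Suzuki and Yoshida \cite{SY13} used local class field theory to
decide when $\Pm$ holds at the endpoint $m=u_{L/K}$, a question which does not
affect Theorem \ref{Main}.

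We obtain the sharp lower bound in one step. Write $\cO_L=\cO_K[X]/(P)$, and
let $\pi$ be a uniformizer of $K$. If $\Pm$ holds, then $P^N-\pi^a h$ is a
norm from $L[X]$ whenever $a\geq Nm$ and $h\in\cO_K[X]$ has degree less than
$\deg P$. There is a Gauss valuation on $L[X]$ whose values on norms lie in
$(d/e)\mathbb{Z}$, where $d\geq 2$ is the order of the last non-trivial
ramification group. If $m<u_{L/K}$, however, two of these polynomials have
valuations $a$ and $a+1/e$. This argument replaces both Fontaine's lower bound
and Yoshida's refinement of it. It needs no auxiliary tame extension, no
reduction to the totally ramified case, and no distinction between tame and
wild ramification. It also does not need to locate the roots of the perturbed
polynomial.

The idea of perturbing $P$ to contradict a divisibility by $d$ is Fontaine's.
What we add is to perturb a high power of $P$, and to read the divisibility
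from a norm factorization. The proof of the upper bound and the formal passage
to $G_K$ are essentially those of \cite{Fon85} and \cite{Yos10}, respectively,
and we give both in full.

Section \ref{Norms} derives the norm factorization from $\Pm$. Section
\ref{Breaks} recalls the ramification groups, proves $m_{L/K}=u_{L/K}$ and
deduces Theorem \ref{Main}.

\bigskip\noindent
\emph{Convention and Notation}.
Algebraic extensions of $K$ are subfields of one algebraic closure $\Kalg$.
We keep the letter $v$ for the unique extension of $v$ to $\Kalg$. It is
invariant under $K$-automorphisms, and $v(\pi)=1$, $v(0)=\infty$. For the
trivial extension, $m_{K/K}=u_{K/K}=-\infty$. Until the proof of Theorem
\ref{Main}, we fix a finite Galois extension $L\neq K$ of $K$, with group $G$,
degree $n$ and ramification index $e$. Since the residue extension is
separable, $\cO_L=\cO_K[\alpha]$ for some $\alpha$ (\cite{Serre}, Chap.\ III,
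Sect.\ 6, Prop.\ 12). Its minimal polynomial is
\[ P=\prod_{\sigma\in G}(X-\sigma\alpha)\in\cO_K[X]. \]

\section{Norms of polynomials via $\Pm$}\label{Norms}

In this section, we show that $\Pm$ forces certain polynomials to be norms.
We begin with the usual restatement of $\Pm$ in terms of $P$
(\emph{cf}.\ \cite{Yos10}, Sect.\ 4):

\begin{lemma}\label{points}
The extension $L/K$ satisfies $\Pm$ if and only if $L\subset K(x)$ for every
$x\in\cO_{\Kalg}$ with $v(P(x))\geq m$.
\end{lemma}

\begin{proof}
As $\cO_L\cong\cO_K[X]/(P)$, an $\cO_K$-algebra homomorphism
$\cO_L\to\cO_E/\fa_{E/K}^m$ exists exactly when some $x\in\cO_E$ satisfies
$v(P(x))\geq m$. As $L/K$ is normal, $L$ embeds into $E$ over $K$ exactly when
$L\subset E$. For a given $x$, the smallest field $E$ to be tested is $K(x)$.
\end{proof}

Let $G$ act on $L[X]$ through the coefficients. By a \emph{norm} we mean a
polynomial of the form $\prod_{\sigma\in G}\sigma Q$ with $0\neq Q\in L[X]$.
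A product of norms is a norm.

\begin{proposition}\label{norm}
Assume that $L/K$ satisfies $\Pm$. Let $N$ and $a$ be positive integers with
$a\geq Nm$, and let $h\in\cO_K[X]$ have degree less than $n$. Then
$P^N-\pi^a h$ is a norm.
\end{proposition}

\begin{proof}
The polynomial $P^N-\pi^a h\in\cO_K[X]$ is monic, so it suffices to show that
each of its monic irreducible factors $R\in K[X]$ is a norm. A root $x$ of $R$
is integral and satisfies $P(x)^N=\pi^a h(x)$. Hence $v(P(x))\geq a/N\geq m$,
and $L\subset K(x)$ by Lemma \ref{points}. The rest is a standard fact of
field theory. Let $Q$ be the minimal polynomial of $x$ over $L$. Then
$\prod_{\sigma\in G}\sigma Q$ is monic, lies in $K[X]$, vanishes at $x$, and
has degree $n[K(x):L]=[K(x):K]$. It is therefore equal to $R$.
\end{proof}

\section{Ramification breaks}\label{Breaks}

We first recall the ramification groups of $L/K$ in the numbering of
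\cite{Fon85}, Section 1. For $\sigma\in G$, put
\[ \ii(\sigma):=\inf_{b\in\cO_L}v(\sigma b-b)=v(\sigma\alpha-\alpha). \]
The lower ramification groups are
$G_{(t)}:=\{\sigma\in G\mid \ii(\sigma)\geq t\}$ for $t\in\mathbb{R}$. The
function
\[ \ff(t):=\int_0^t\sharp G_{(s)}\,ds=\sum_{\sigma\in G}\min\{t,\ii(\sigma)\} \]
is an increasing bijection of $\mathbb{R}$, and the upper ramification groups
are defined by $G^{(\ff(t))}:=G_{(t)}$. The largest lower and upper breaks are
thus
\begin{equation}\label{defu}
 i:=\max_{\sigma\neq1}\ii(\sigma),\qquad
 u=u_{L/K}:=\sum_{\sigma\in G}\min\{i,\ii(\sigma)\},
\end{equation}
and $G^{(m)}=1$ if and only if $u<m$. Note that $i$ is a non-negative element
of $(1/e)\mathbb{Z}$, and that the subgroup $H:=G_{(i)}$ has order $d\geq2$.

For a polynomial $Q=\sum_j c_j(X-\alpha)^j\in L[X]$, put
\[ w(Q):=\min_j\,\{v(c_j)+ji\}. \]
If $\rho\in L$ has valuation $i$, then $w(Q)$ is the least valuation of a
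coefficient of $Q(\alpha+\rho T)\in L[T]$. So $w$ is a valuation on $L[X]$, by
Gauss's lemma. It is the classical Gauss valuation of the disc
$v(X-\alpha)\geq i$, and its finite values lie in $(1/e)\mathbb{Z}$.

\begin{lemma}\label{Gauss}
$\mathrm{(i)}$ We have $w(P)=u$.

\noindent
$\mathrm{(ii)}$ If $F$ is a norm, then $w(F)\in(d/e)\mathbb{Z}$.
\end{lemma}

\begin{proof}
By definition, $w(X-\sigma\alpha)=\min\{i,\ii(\sigma)\}$. Summing over
$\sigma\in G$ gives (i).

Let $\tau\in H$, so that $w(X-\tau\alpha)=i$. If
$Q=\sum_j c_j(X-\alpha)^j$, then $\tau Q=\sum_j\tau(c_j)(X-\tau\alpha)^j$,
whence $w(\tau Q)\geq w(Q)$. The same inequality for $\tau^{-1}$ and $\tau Q$
shows that $w(\tau Q)=w(Q)$ for all $Q$. Now let
$F=\prod_{\sigma\in G}\sigma Q$. The terms of the sum
$w(F)=\sum_{\sigma\in G}w(\sigma Q)$ lie in $(1/e)\mathbb{Z}$ and are constant
on each coset $H\sigma$. Each coset has $d$ elements, which gives (ii).
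\end{proof}

We can now determine $m_{L/K}$:

\begin{proposition}\label{m=u}
The extension $L/K$ satisfies $\Pm$ for every $m>u$ and for no $m<u$. In
particular, $m_{L/K}=u_{L/K}$.
\end{proposition}

\begin{proof}
The first assertion follows from Krasner's argument. By Lemma \ref{points}, it
suffices to show that $v(P(x))\leq u$ whenever $x\in\cO_{\Kalg}$ and
$L\not\subset K(x)$. Replacing $\alpha$ by a conjugate changes neither $P$ nor
$\ii$, so we may assume that $v(x-\sigma\alpha)\leq v(x-\alpha)$ for all
$\sigma\in G$. The ultrametric inequality then gives
$v(x-\sigma\alpha)\leq\ii(\sigma)$. The Galois extension $L(x)/K(x)$ has a
non-trivial automorphism, whose restriction to $L$ is some $\tau\neq1$. Hence
$v(x-\alpha)=v(x-\tau\alpha)\leq\ii(\tau)\leq i$, and
\[ v(P(x))=\sum_{\sigma\in G}v(x-\sigma\alpha)
   \leq\sum_{\sigma\in G}\min\{i,\ii(\sigma)\}=u. \]

For the second assertion, suppose that $\Pm$ holds with $m<u$. We have $m>0$,
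since otherwise Lemma \ref{points} with $x=0$ would give $L=K$. Thus $u>0$.
By \eqref{defu} we get $i>0$, that is, $i\geq1/e$. Choose $g\in\cO_K[X]$ of
degree less than $n$ such that $g(\alpha)$ is a uniformizer of $L$. The
expansion of $g$ in powers of $X-\alpha$ has coefficients in $\cO_L$ and
constant term $g(\alpha)$, so $w(g)=1/e$.

Take an integer $N\geq 2/(u-m)$ and put $a:=\lceil Nm\rceil$. Then
$a+1<Nu=w(P^N)$ by Lemma \ref{Gauss} (i), and therefore
\[ w(P^N-\pi^a)=a,\qquad w(P^N-\pi^a g)=a+\frac1e. \]
Both polynomials are norms by Proposition \ref{norm}. By Lemma \ref{Gauss}
(ii), the difference $1/e$ of their valuations lies in $(d/e)\mathbb{Z}$. This
contradicts $d\geq2$.
\end{proof}

\begin{remark}
The perfectness of $k$ was used only to find $\alpha$. So, for an arbitrary
residue field, Proposition \ref{m=u} holds for every finite Galois extension
$L\neq K$ with $\cO_L=\cO_K[\alpha]$, the number $u$ being defined by
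\eqref{defu}. This includes the extensions with separable residue extension,
which are treated in \cite{Yos10}, Remark 3.5.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $L$ be any finite Galois extension of $K$. The image of $G_K^{(m)}$ in
$\Gal(L/K)$ is $\Gal(L/K)^{(m)}$; this is the property by which the filtration
of $G_K$ is defined (\cite{Serre}, Chap.\ IV, Sect.\ 3, Prop.\ 14 and the
remarks following it). Hence
\[ L\subset\bar{K}_{(m)}\iff\Gal(L/K)^{(m)}=1\iff u_{L/K}<m. \]
Since $\Gal(\bar{K}/L)$ is closed in $G_K$, it follows that
\[ L\subset\bar{K}_{(m+)}\iff L\subset\bar{K}_{(m')}\ \text{for all } m'>m
   \iff u_{L/K}\leq m. \]
By Proposition \ref{m=u}, and trivially if $L=K$, we may replace $u_{L/K}$ by
$m_{L/K}$ in both lines. The fields $\bar{K}_{(m)}$ and $\bar{K}_{(m+)}$ are
Galois over $K$, so each is generated by its finite Galois subextensions. They
are therefore $\bar{K}_{<m}$ and $\bar{K}_{\leqslant m}$, respectively. The
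equalities of closed subgroups follow by Galois theory.
\end{proof}

\end{document}
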